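\documentclass[aps,prd,reprint,amsfonts,amsmath,amssymb,nofootinbib]{revtex4-1}

\begin{document}

\title{Rotating Black Holes from String T-Duality in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The T-duality black hole of Nicolini, Spallucci and Wondrak is static. Its Newman--Janis extension neither follows from the T-dual propagator nor is smooth at the ring. In this letter we build the rotating geometry on the propagator itself. We first compute in closed form the linearized field of the Kerr and Myers--Perry sources, to all orders in the spins and in the zero-point length, in every dimension $D\geq4$. The field has Kerr--Schild form with a timelike vector. We then resum it into an explicit metric with exactly this weak-field limit. The metric is real analytic and globally hyperbolic on $\mathbb{R}^D$, has bounded curvature and no ring, and tends to the vacuum solution when the cutoff is removed. Above an extremal mass it has exactly two Killing horizons. The causal geodesics of its analytic extension are complete, with the possible exception of those crossing infinitely many horizons. The cutoff bounds the spins in every dimension, and the Hawking temperature obeys a sharp bound that is independent of mass and spin.
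\end{abstract}

\maketitle

\section{Introduction.}

General relativity describes the exterior of a rotating black hole very well, but predicts its own failure in the interior \cite{Penrose}. In the absence of a complete quantum theory, much has been learned from models with a regular core. Some are postulated \cite{Bardeen,Hayward}, while others result from spreading a point source over a minimal length \cite{NSS}.

String T-duality suggests a definite form for such a spreading. Padmanabhan's path integral duality \cite{Pad}, later related to closed strings on a compact dimension \cite{SSP}, replaces the massless propagator $-1/p^2$ by
\begin{equation}\label{prop}
G(p)=-\frac{l}{|p|}\,K_1(l|p|),
\end{equation}
where $l\equiv l_0$ is the zero-point length. Nicolini, Spallucci and Wondrak \cite{NSW} derived from \eqref{prop} the potential $-M/\sqrt{R^2+l^2}$ at distance $R$. They coupled its density to the Einstein equations, imposed $g_{tt}g_{RR}=-1$, and found the Bardeen metric.

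That last condition has a price. The metric has the Newtonian potential $-MR^2/(R^2+l^2)^{3/2}$, which is not the one it was derived from. For static metrics this kind of mismatch has since been repaired by other equations of state \cite{Netto,Cadoni}. There are now also covariant actions for the Bardeen metric \cite{Borissova}, and nonlocal theories with exact static regular black holes, whose regularity is however not due to the modified propagator \cite{Bueno}.

Rotation is less well understood. It was added to the T-duality black hole by the Newman--Janis algorithm \cite{GJN}. For a Bardeen seed the algorithm gives a G\"urses--G\"ursey metric \cite{GG,BM}, whose Ricci scalar behaves near the ring as $24Mr^2/[l^3(r^2+a^2\cos^2\theta)]$. This has no limit at the ring, so the metric is not $C^2$ there. A flat, non-analytic core avoids the problem \cite{SV}, but is not derived from a propagator. Frolov and Pinedo Soto \cite{FP} came closest to such a derivation. They smeared the Kerr--Schild scalar with a Gaussian form factor and kept the null vector, at the cost of losing circularity. Rotating sources have also been treated at linear order \cite{Buon}. In particular, Bianchi, Gambino, Pani and Riccioni \cite{BGPR} resummed the Kerr and Myers--Perry sources in momentum space and pointed out that form factors can regularize them.

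In this letter we smear the full tensor source and obtain its field in closed form, for all spins and dimensions. We then give a nonlinear metric that has this exact weak field, is analytic everywhere, and has Killing horizons. We know of no earlier rotating metric with these three properties. As in \cite{NSW,Netto,Cadoni}, the propagator fixes only the first order in the mass, and the higher orders require a prescription, which we state explicitly.

We begin with the linear problem, in $D=d+1\geq4$ dimensions and with $G_{\rm N}=1$. For a stationary source, using \eqref{prop} with the usual graviton tensor structure amounts to a convolution with
\begin{equation}\label{kernel}
\rho_l(x)=\frac{\Gamma(d/2+1)}{\pi^{d/2}}\,\frac{l^2}{(|x|^2+l^2)^{d/2+1}},
\end{equation}
whose Fourier transform is $l|p|K_1(l|p|)$.

Let $a$ be a real antisymmetric $d\times d$ matrix, acting as $\sum_i a_i\partial_{\phi_i}$ on orthogonal planes, and let $a_*=\max_i|a_i|$. Define a radius $r(x)$ on $\mathbb{R}^d$ by
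\begin{equation}\label{radius}
x\cdot Bx+\frac{l^2}{r^2}=1,\qquad B=(r^2-a^2)^{-1}.
\end{equation}
The matrix $B$ is positive, and the left side has negative derivative in $r$. Hence there is one positive root, and it is analytic in $x$. It satisfies $r\geq l$, with equality only at $x=0$. We set
\begin{equation}\label{defs}
\begin{gathered}
n=(r+a)^{-1}x=rBx-V,\qquad V=aBx,\\
\epsilon=\frac{l^2}{r^2},\qquad F=\epsilon+r^2|Bx|^2,\qquad
\psi=\frac{m\,r^2}{\det(r+a)},
\end{gathered}
\end{equation}
with a mass parameter $m>0$. Equation \eqref{radius}, its differential, and $V\perp Bx$ give
\begin{equation}\label{ids}
|n|^2=1-\epsilon,\quad F\,dr=rBx\cdot dx,\quad |V|^2=1-F.
\end{equation}
Consider now
\begin{equation}\label{h}
h^{(l)}=\frac{\psi}{F}\,k\otimes k,\qquad k=dt+n\cdot dx .
\end{equation}
The vector $k$ is timelike, with Minkowski norm $-\epsilon$.

For $l=0$, $\eta+h^{(0)}$ is the Kerr or Myers--Perry metric in Kerr--Schild form \cite{MP}. It is defined outside the set $\{an:|n|\leq1\}$, on which we put $h^{(0)}=0$. Its source is the distribution $T_{\mu\nu}=G^{(1)}_{\mu\nu}[h^{(0)}]/8\pi$, with $G^{(1)}$ the linearized Einstein tensor. For Kerr this is Israel's disk \cite{Israel}.

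Our first result is that \emph{$h^{(l)}$ and $\rho_l*h^{(0)}$ differ by a gauge transformation. In particular,}
\begin{equation}\label{main}
G^{(1)}_{\mu\nu}[h^{(l)}]=8\pi\,\rho_l*T_{\mu\nu}
\end{equation}
\emph{holds exactly, for all $d\geq3$, all $a$ and all $l>0$.}

To prove it, we use the variable $y=rn$. Then $r=\sqrt{|y|^2+l^2}$ and $x=y+an$, so that $y\mapsto x$ is a bijection. Its Jacobian matrix is $r^{-1}[(r+a)-an\,n^{T}]$. Since $n\cdot(r+a)^{-1}an=|V|^2$, the determinant equals $r^{-d}F\det(r+a)$. For a test function $\varphi$ we therefore have
\begin{equation}\label{push}
\int\! d^dx\,\varphi\,h^{(l)}=m\!\int\! d^dy\;\varphi(y+an)\,r^{2-d}\,k\otimes k .
\end{equation}
The same formula holds for $l=0$. It shows that $h^{(0)}$ is locally integrable and, by dominated convergence, that $h^{(l)}\to h^{(0)}$ as tempered distributions.

Next we Fourier transform $r^{-\sigma}h^{(l)}$, which is integrable for ${\rm Re}\,\sigma>2$. Fix $p\neq0$. The linearized Riemann tensor involves only the components along time and along spatial directions orthogonal to $p$. We mark these components by $\perp$. Write
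\begin{equation}
y=s\,\frac{p}{|p|}+r\,u,\qquad u\perp p,\quad |u|<1 .
\end{equation}
Then $k^\perp=(1,u)$, and $r^2=(s^2+l^2)/(1-u^2)$. The measure becomes
\begin{equation}
r^{2-d-\sigma}d^dy=(s^2+l^2)^{\frac{1-\sigma}{2}}(1-u^2)^{\frac{\sigma-3}{2}}\,ds\,d^{d-1}u .
\end{equation}
Because $a$ is antisymmetric, $q=a^Tp$ is orthogonal to $p$, and the phase is $p\cdot x=s|p|+q\cdot u$. The integral thus factorizes, with $l$ in one factor and the spins in the other:
\begin{align}
\int\! ds\,\frac{e^{-is|p|}}{(s^2+l^2)^{\frac{\sigma-1}{2}}}
&=\frac{2\sqrt\pi}{\Gamma(\frac{\sigma-1}{2})}\Big(\frac{|p|}{2l}\Big)^{\frac\sigma2-1}K_{\frac\sigma2-1}(l|p|),\nonumber\\
\int\! d^{d-1}u\,\frac{e^{-iq\cdot u}}{(1-u^2)^{\frac{3-\sigma}{2}}}
&=\pi^{\frac{d-1}{2}}\,\Gamma\big(\tfrac{\sigma-1}{2}\big)\,\mathcal J_{\frac{d+\sigma-4}{2}}(q).
\end{align}
Here $\mathcal J_\nu(q)=(2/|q|)^\nu J_\nu(|q|)$. Each factor $k^\perp$ is produced by the operator $\mathcal D=(1,i\nabla_q)$, acting on $q\in p^\perp$.

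The Gamma functions cancel in the product, which is entire in $\sigma$. The distribution $r^{-\sigma}h^{(l)}$ is entire too, since $r\geq l$. The two therefore agree at $\sigma=0$ on test functions supported in $p\neq0$:
\begin{equation}\label{FT}
\tilde h^{(l)\perp}(p)=4\pi^{d/2}m\,\frac{l}{|p|}K_1(l|p|)\;\mathcal D\otimes\mathcal D\,\mathcal J_{\frac d2-2}(q).
\end{equation}
The propagator \eqref{prop} has appeared as an overall factor. Letting $l\to0$ gives $\tilde h^{(0)\perp}$, of the Bessel form expected from \cite{BGPR}. Comparing the two, we find
\begin{equation}
\tilde h^{(l)\perp}=l|p|K_1(l|p|)\,\tilde h^{(0)\perp}\qquad(p\neq0).
\end{equation}

The linearized Riemann tensor of $h^{(l)}-\rho_l*h^{(0)}$ thus has Fourier support at $p=0$, and is a polynomial. It also tends to zero at infinity. This is clear for $h^{(l)}$. For the convolution it holds because $h^{(0)}$ is integrable on compact sets and decays outside them, while the derivatives fall on $\rho_l$. The polynomial therefore vanishes. A perturbation of $\mathbb{R}^D$ with zero linearized curvature is pure gauge, and the proof is complete.

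In four dimensions $m=2M$. With $a$ now the Kerr parameter, the formulas read
\begin{gather}
\frac{x_1^2+x_2^2}{r^2+a^2}+\frac{z^2+l^2}{r^2}=1,\qquad
\frac\psi F=\frac{2Mr^3}{r^4+a^2(z^2+l^2)},\nonumber\\
n=\Big(\frac{rx_1+ax_2}{r^2+a^2},\frac{rx_2-ax_1}{r^2+a^2},\frac zr\Big).
\end{gather}
The Newtonian potential is
\begin{equation}
-\tfrac12h^{(l)}_{00}=-{\rm Re}\,\frac{M}{\sqrt{x_1^2+x_2^2+(\sqrt{z^2+l^2}-ia)^2}} .
\end{equation}
This is the Kerr potential after the substitution $|z|\to\sqrt{z^2+l^2}$, which Miyamoto and Nagai introduced to thicken galactic disks \cite{MN}. For $a=0$ it is the potential of \cite{NSW}. At the origin it equals $-Ml/(l^2+a^2)$, whereas the Newman--Janis potential vanishes there. With one factor of $k$ in place of two, the same proof gives the T-dual Maxwell field of the Kerr--Newman source.

\section{Rotating T-duality black hole.}

The sum $\eta+h^{(l)}$ cannot be the full metric. Its determinant is $-(1-\psi\epsilon/F)$, which changes sign near the origin when $m$ is large. We resum it with a denominator of Hayward's type \cite{Hayward},
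\begin{equation}\label{metric}
g=\eta+\frac{1-f}{F}\,k\otimes k,\qquad 1-f=\frac{\psi}{1+\psi\,\Xi},
\end{equation}
where $\Xi$ is independent of $m$. We take $\Xi$ to depend on $r$ alone, which will produce Killing horizons. Now
\begin{equation}\label{det}
-\det g=\frac{1+\psi\,(\Xi-\epsilon/F)}{1+\psi\,\Xi},
\end{equation}
so $g$ is Lorentzian for all masses precisely when $\Xi\geq\epsilon/F$. We choose the smallest such function. From $B\geq(r^2+a_*^2)^{-1}$ we get $F\geq(r^2+\epsilon a_*^2)/(r^2+a_*^2)$, with equality in the plane of the largest spin. Therefore
\begin{equation}\label{Xi}
\Xi(r)=\frac{l^2(r^2+a_*^2)}{r^4+a_*^2l^2}.
\end{equation}
Equations \eqref{metric} and \eqref{Xi} define the rotating T-duality black hole. In four dimensions,
\begin{equation}
g=\eta+\frac{2Mr^3}{r^4+a^2(z^2+l^2)}\,\frac{r^4+a^2l^2}{r^4+a^2l^2+2Ml^2r}\,k\otimes k .
\end{equation}

By construction $g=\eta+h^{(l)}+O(m^2)$. The effective energy-momentum tensor $G_{\mu\nu}[g]/8\pi$ thus equals the smeared source \eqref{main} at first order in $m$. For $l\to0$ we recover the Myers--Perry metric away from its source. At large distance the two metrics differ by $O(|x|^{-d})$. They share the mass $M=(d-1)\omega_{d-1}m/16\pi$ and the angular momenta $2Ma_i/(d-1)$, where $\omega_{d-1}$ is the area of the unit sphere.

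\emph{The metric is real analytic and globally hyperbolic on $\mathbb{R}^D$, and its curvature is bounded.} Analyticity follows from that of $r$ and from $r\geq l$, $F\geq l^2/(l^2+a_*^2)$. Equation \eqref{det} gives $-\det g\geq(1+ml^{2-d})^{-1}$. The components of $g$ and $g^{-1}$ and all their derivatives are bounded, since $g$ is stationary and tends to $\eta$. Every polynomial invariant of the Riemann tensor and its derivatives is thus analytic and bounded.

Moreover $f<1$, so $g(v,v)\geq\eta(v,v)$ for every vector $v$. An inextendible causal curve of $g$ is then also one of Minkowski space, and meets each surface of constant $t$ exactly once. In particular there are no closed causal curves. The ring has disappeared, since the ellipsoids of constant $r$ now shrink to a point as $r\to l$.

To study the horizons we label the points of each ellipsoid by angles $\theta$, kept constant along the Euclidean gradient lines of $r$. By \eqref{ids}, the Euclidean metric is
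\begin{equation}
|dx|^2=F(1+b)\,dr^2+\gamma,\qquad b=\frac{\epsilon}{F-\epsilon},
\end{equation}
where $\gamma$ is the metric of the ellipsoid. The field $V$ is tangent to the ellipsoids:
\begin{equation}
V=\sum_i\Omega_i(r)\,\partial_{\phi_i},\qquad \Omega_i=\frac{a_i}{r^2+a_i^2}.
\end{equation}
Introduce
\begin{equation}
\vartheta=d\theta-V\,dt,\quad \beta=\frac{\gamma(V,\vartheta)}{F},\quad
\hat\gamma=\gamma+\frac{\gamma(V,\cdot)^2}{F}.
\end{equation}
Using $|V|^2=1-F$, one finds
\begin{align}
k&=F\,(dt-\beta+dr),\nonumber\\
-dt^2+\gamma&=-F(dt-\beta)^2+\hat\gamma(\vartheta,\vartheta).
\end{align}
With $v=t+r$, the metric is therefore
\begin{equation}\label{EF}
g=F\big[-f(dv-\beta)^2+2(dv-\beta)\,dr+b\,dr^2\big]+\hat\gamma(\vartheta,\vartheta).
\end{equation}
Where $f\neq0$ we pass to Boyer--Lindquist coordinates $(\bar t,r,\bar\theta)$ by
\begin{equation}
d\bar t=dt-\frac{1-f}{f}\,dr,\qquad d\bar\phi_i=d\phi_i-\Omega_i\frac{1-f}{f}\,dr .
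\end{equation}
Then $\vartheta=d\bar\theta-V\,d\bar t$, and
\begin{equation}\label{BL}
g=F\Big[-f(d\bar t-\beta)^2+\frac{1+bf}{f}\,dr^2\Big]+\hat\gamma(\vartheta,\vartheta).
\end{equation}
Here $1+bf$ is positive, since it equals $(1+b)$ times \eqref{det}. The metric is invariant under $(\bar t,\bar\phi_i)\to(-\bar t,-\bar\phi_i)$, so it is circular.

For $a=0$ the areal radius is $R=|x|$, and $r^2=R^2+l^2$. Equation \eqref{BL} becomes
\begin{gather}
ds^2=-\frac{W\,d\bar t^{\,2}}{1+ml^2/r^d}+\frac{dR^2}{W}+R^2d\Omega^2,\nonumber\\
W=1-\frac{mR^2}{(R^2+l^2)^{d/2}} .\label{static}
\end{gather}
The energy density is exactly $M\rho_l$. In four dimensions $W$ is the Bardeen function, so the density and the horizon radii are those of \cite{NSW}. The redshift factor in \eqref{static} restores the correct Newtonian potential.

For general spins we write
\begin{equation}\label{P}
f=\frac{1-m/P}{1+\psi\,\Xi},\qquad
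P(r)=\frac{(r^4+a_*^2l^2)\det(r+a)}{r^4\,(r^2-l^2)}.
\end{equation}
As a function of $\ln r$, each term $\ln(r^2+a_i^2)$ is convex, and so is $\ln(r^4+a_*^2l^2)$. The term $-\ln(r^2-l^2)$ is strictly convex. Hence $\ln P$ is strictly convex in $\ln r$. It diverges both for $r\to l$ and for $r\to\infty$, so $P$ has a unique minimum $m^{\rm extr}$. \emph{The function $f$ has exactly two simple zeros $r_-<r_+$ if $m>m^{\rm extr}$, one double zero if $m=m^{\rm extr}$, and none otherwise.}

\emph{Each zero $r_H$ is a Killing horizon with constant surface gravity.} Indeed, the Killing vector $\xi=\partial_t+\sum_i\Omega_i(r_H)\partial_{\phi_i}$ satisfies $\vartheta(\xi)=O(r-r_H)$. From \eqref{EF},
\begin{equation}
g(\xi,\cdot)\big|_{r_H}=F\,dr,\qquad g(\xi,\xi)=-Ff+O\big((r-r_H)^2\big).
\end{equation}
Thus $\xi$ is the null normal of $r=r_H$, and $\kappa=f'(r_H)/2$. Future directed causal curves can cross this surface only inwards. For $r>r_+$ the vector $\partial_t+V$ has norm $-Ff<0$, and tilting it outwards gives timelike curves that escape. So $r=r_+$ is the event horizon.

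As for the Bardeen metric, the spacetime must be extended when horizons are present. The reflection symmetry of \eqref{BL} gives an outgoing copy of the ingoing chart \eqref{EF}. At a simple zero of $f$ we also use the Kruskal coordinates of $-f\,d\bar t^{\,2}+dr^2/f$, together with the corotating angles $\bar\phi_i-\Omega_i(r_H)\bar t$. In these coordinates $r$ and $f\,d\bar t$ are analytic. So are $\vartheta$ and $\beta$, because $\Omega_i(r)-\Omega_i(r_H)=O(f)$. Hence \eqref{BL} is analytic and nondegenerate at the bifurcation surface. Gluing the blocks as for Reissner--Nordstr\"om \cite{Carter} yields an analytic spacetime $\mathcal M$.

\emph{A causal geodesic of $\mathcal M$ is complete unless it visits infinitely many blocks with $f<0$ in a finite affine interval. All causal geodesics are complete if $m\leq m^{\rm extr}$, if $a=0$, or if $D$ is odd and all spins are equal.}

We have no Carter constant, and replace it by an estimate. Let $E$ and $L_i$ be the Killing constants, and let $g(\dot x,\dot x)=-\delta$ with $\delta=0$ or $1$. The quantity
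\begin{equation}
\mathcal E=-g(\partial_t+V,\dot x)=E-\sum_i\Omega_i(r)L_i
\end{equation}
is bounded. Choose a shell $r_1\leq r\leq r_2$, with $r_1>l$, that contains the horizons in its interior. Outside the shell $\partial_t+V$ is uniformly timelike, so the bound on $\mathcal E$ bounds the Cartesian components of $\dot x$. This already settles the horizonless case. Horizon generators are complete as well: they are Kruskal axes if $\kappa\neq0$, and affinely parametrized Killing orbits if $\kappa=0$.

Inside the shell we use the parameter $d\lambda=d\tau/F$, which is uniformly comparable to the affine parameter $\tau$. A prime on a quantity along the geodesic denotes $d/d\lambda$. By \eqref{BL}, the motion follows from the vanishing Hamiltonian
\begin{equation}
\mathcal H=\frac12\Big[-\frac{\mathcal E^2}{f}+\frac{f\,p_r^2}{1+bf}+Q\Big],
\end{equation}
where
\begin{equation}
Q=F\big[\hat\gamma^{-1}(\hat p,\hat p)+\delta\big]\geq0,\quad
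\hat p=p_{\bar\theta}-\frac{\mathcal E}{F}\gamma(V,\cdot).
\end{equation}
The function $Q$ does not depend on $\bar t$, $\bar\phi_i$ or $p_r$, so it Poisson commutes with $\mathcal E^2/f$. Hamilton's equations then give
\begin{align}
(1+bf)\,r'^2&=\mathcal E^2-fQ,\label{radial}\\
Q'&=r'\,\partial_rQ+\tfrac12\,r'^2\,\partial_{\bar\theta}b\cdot\partial_{p_{\bar\theta}}Q.\label{Qdot}
\end{align}
Both equations are regular at $f=0$ and hold there by continuity.

Let $C$ denote constants depending on the metric, on $E$ and on $L_i$. On the shell, $|p_{\bar\theta}|$, $|\partial_{p_{\bar\theta}}Q|$ and $|r'|$ are at most $C(1+Q)^{1/2}$, and $|\partial_rQ|\leq C(1+Q)$. Therefore
\begin{equation}\label{gronwall}
\big|(\ln(1+Q))'\big|\leq C\,|r'|.
\end{equation}

Suppose that the geodesic is defined on a finite interval and visits finitely many blocks with $f<0$. Where $f\geq0$, \eqref{radial} gives $|r'|\leq C$. Where $f<0$, $r$ is a time function, so each visit adds at most $r_+-r_-$ to its total variation. That variation is thus finite. Since $Q$ is bounded at the edges of the shell, \eqref{gronwall} bounds it throughout. Hence $r'$ and $\vartheta(x')$ are bounded, $\bar t\,'=\mathcal E/f+O(1)$, and $r$ has a limit $r_0$. There are four cases.

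(i) If $f(r_0)\neq0$, all coordinate velocities are bounded and the geodesic has an endpoint.

(ii) If $f(r_0)=0$ and $\mathcal E(r_0)\neq0$, then \eqref{radial} gives $r'=\pm\mathcal E+O(f)$. Thus $\bar t\,'\mp r'/f$ is bounded, and so are the $\bar\phi_i'\mp\Omega_ir'/f$. The geodesic has an endpoint in the ingoing or the outgoing chart.

(iii) If $r_0$ is a simple zero of $f$ and $\mathcal E(r_0)=0$, then $\mathcal E=O(f)$. The geodesic eventually stays in one block, since each horizon crossing enters or leaves a block with $f<0$. There $\bar t$ and $\bar\theta$ converge, and the endpoint lies on the bifurcation surface.

(iv) If $r_0$ is a double zero and $\mathcal E(r_0)=0$, then $f\geq0$ and \eqref{radial} gives $|r'|\leq C|r-r_0|$. The radius $r_0$ cannot be reached in a finite interval.

A geodesic with an endpoint can be continued, which proves the first assertion. For $m\leq m^{\rm extr}$ there are no blocks with $f<0$. For $a=0$, and for equal spins in odd $D$, the rotations commuting with $a$ are isometries that act transitively on each level set of $r$ in $\mathbb{R}^d$. Their conserved momenta bound $Q$, and hence $|r'|$. Each passage through $f<0$ then takes a parameter interval of at least $(r_+-r_-)/C$, which proves the second assertion.

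\section{Black Hole Thermodynamics.}

On the event horizon $1+\psi\,\Xi=(1-\Xi)^{-1}$. The angular velocities are $\Omega_i(r_+)$, and \eqref{P} gives the Hawking temperature
\begin{equation}\label{T}
T_H=\frac{1-\Xi}{4\pi}\,\frac{d\ln P}{dr}\bigg|_{r_+}.
\end{equation}
At fixed $a$ it vanishes at $m=m^{\rm extr}$ and for $m\to\infty$, and is positive in between. The maximum temperature and the cold endpoint found in \cite{NSW} therefore persist for all spins and dimensions.

The maximum obeys a bound that does not involve the spins. We have $\Xi\geq\epsilon$ and
\begin{equation}
0\leq r\,\frac{d\ln P}{dr}\leq d-\frac{2r^2}{r^2-l^2}\qquad\text{at }r=r_+ .
\end{equation}
It follows that
\begin{equation}
T_H\leq\frac{(d-2)r_+^2-d\,l^2}{4\pi r_+^3}\leq\frac{(d-2)^{3/2}}{6\pi\sqrt{3d}\;l}.
\end{equation}
Equality holds for $a=0$ and $r_+^2=3d\,l^2/(d-2)$. In four dimensions the bound is $1/(18\pi l)$.

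Rotation increases $P$ at each radius. The lightest black hole is thus the static extremal one,
\begin{equation}
m^{\rm extr}\geq\frac{d-2}{2}\Big(\frac{d}{d-2}\Big)^{d/2}l^{d-2}.
\end{equation}
For $d=3$ this is the remnant mass $3\sqrt3\,l/4$ of \cite{NSW}. Furthermore $P>(r^2+a_*^2)\,r^{d-4}$. A horizon therefore requires $|a|<M$ in four dimensions, and
\begin{equation}
a_*^2<m\,l^{4-d}\qquad(d\geq4).
\end{equation}
Singly spinning Myers--Perry black holes in $D\geq6$ exist for arbitrarily large spin \cite{MP}. In the present family the zero-point length cuts off this ultraspinning regime.

For the static four-dimensional solution, $M=r_+^3/2R_+^2$ and $T_H=(R_+^2-2l^2)/4\pi r_+^3$. The first law gives $dS=\pi(1+l^2/R_+^2)^2\,d(R_+^2)$. With $A=4\pi R_+^2$ and zero entropy at extremality, we obtain
\begin{equation}
S=\frac A4+2\pi l^2\ln\frac{A}{8\pi l^2}-\frac{4\pi^2l^4}{A}-\frac{3\pi l^2}{2}.
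\end{equation}
The logarithmic coefficient is $2\pi l^2$, against $3\pi l^2/2$ in \cite{NSW}. The difference comes from the redshift factor in \eqref{static}.

\section{Conclusions and Outlook.}

The T-dual propagator acts on the Kerr and Myers--Perry fields in a simple way. Up to gauge, it adds $l^2/r^2$ to the equation for the Kerr--Schild radius. This statement is exact in the spins and in $l$, and involves no assumption beyond \eqref{prop} with the graviton tensor structure. Its resummation \eqref{metric} extends the black hole of \cite{NSW} to every spin and dimension. It also removes the mismatch between metric and potential, and has none of the ring defects of the Newman--Janis construction.

Several questions remain open. The resummation is the minimal one of the form \eqref{metric}, but we have not derived it from a nonlinear action, and the horizon quantities depend on this choice. We claim no energy condition, and Israel's disk already violates the weak one. We have established neither a first law for $a\neq0$ nor the stability of the inner horizon. Finally, for general spins we have not excluded incomplete geodesics that cross infinitely many horizons. Any nonlinear theory with the propagator \eqref{prop} must reproduce \eqref{main} for these sources, so that equation provides a test for future candidates.

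\end{document}
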